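\documentclass[11pt,a4paper]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}

\newcommand{\de}{\mathrm{d}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\epsilon}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\title{Exact $\nabla^4\cR^4$ couplings and Taub-NUT instantons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{In toroidal compactifications of type II string theory to $D=5,4,3$ dimensions, the $\nabla^4\cR^4$ coupling is the next-to-minimal theta series of $E_6$, $E_7$, $E_8$. Bossard and Pioline found its Fourier expansion at large radius, except for the non-Abelian coefficients in $D=3$, which describe Taub-NUT instantons. We compute these coefficients in closed form, and so complete the expansion for $E_8$. At large radius, the coefficient of unit NUT charge factorizes into a Siegel theta series times the exact $\cR^4$ coupling in four dimensions. We also determine the Abelian Fourier coefficients for every maximal parabolic subgroup of the three groups. The 1/4-BPS coefficients obey a single formula, which gives in particular the D-instanton and membrane instanton measures. The complete weak coupling expansion in $D=4$ and the complete M-theory expansion in $D=5$ follow.}

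\begin{document}
\maketitle

\section{Introduction}

Supersymmetry and U-duality are strong enough to fix the first higher-derivative corrections to maximal supergravity at all values of the moduli \cite{GG,OP,GRV,P10,GMRV,BV}. In dimension $D=11-n$ with $n=6,7,8$, the coefficients of $\cR^4$ and $\nabla^4\cR^4$ are Eisenstein series for $E_n(\IZ)$, attached to the minimal and next-to-minimal nilpotent orbits \cite{GMV}. Each maximal parabolic subgroup $P_j$ describes a limit in moduli space, and the Fourier coefficients along its unipotent radical are the instanton corrections in that limit. The subgroups $P_n$, $P_1$ and $P_2$ correspond to a large circle, to weak string coupling and to a large M-theory torus.

For the $\nabla^4\cR^4$ coupling, only 1/2-BPS and 1/4-BPS charges occur \cite{GMV,MS}. Bossard and Pioline \cite{BP} found the values of the coefficients along $P_n$, and related the 1/4-BPS ones to a helicity supertrace. Their expansion is complete for $E_6$ and $E_7$. For $E_8$ the unipotent radical is a Heisenberg group, and they left open the coefficients on which its center acts non-trivially. They also asked for the expansions along the other maximal parabolic subgroups. Gourevitch, Gustafsson, Kleinschmidt, Persson and Sahi later expressed all these coefficients through degenerate Whittaker coefficients \cite{GGKPS1}, and proved that those of maximal rank are Euler products \cite{GGKPS2}. Their formulae contain adelic integrals over unipotent groups. As far as we know, these have not been evaluated for $E_7$ and $E_8$. Lattice sum techniques have since been applied to the $\nabla^6\cR^4$ coupling \cite{BKP}, where the large radius analysis in $D=3$ is again restricted to Abelian coefficients.

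The main goal of this paper is to compute the missing coefficients. The non-Abelian part of the $E_8$ theta series is given in \eqref{main}, as a sum over 1/2-BPS and 1/4-BPS Taub-NUT instantons with explicit measure, action and phase. For unit NUT charge we show in \eqref{factor} that the leading term at large radius is proportional to the full non-perturbative $\cR^4$ coupling in $D=4$. On the way we obtain the Abelian coefficients along \emph{every} maximal parabolic subgroup of $E_6$, $E_7$ and $E_8$. The 1/4-BPS coefficients are given in closed form by \eqref{rank2}. The 1/2-BPS coefficients are given by the finite sum \eqref{rank1gen}, which we evaluate in the three physical limits. For $P_n$ these formulae give a new proof of the result of \cite{BP}, which was obtained there by covariantizing perturbative amplitudes.

The method rests on two earlier ideas. One is the hidden invariance of Fourier coefficients of maximal rank \cite{GGKPS2}, which we use to reduce the problem to orthogonal groups. The other is that an $SL(2,\IZ)$ subgroup generates non-Abelian instantons from Abelian ones. This was used for five-branes in \cite{PP,APP} and for the minimal theta series in \cite{P10}, and it has an adelic counterpart in \cite{GGKPS1}. For the minimal theta series, the non-Abelian coefficients are given by the spherical vectors of \cite{KPW,KP}.

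The paper is organized as follows. Section \ref{sec_review} fixes conventions and states the known results that we use. In Section \ref{sec_abel} we compute the Abelian coefficients. In Section \ref{sec_nonabel} we compute the non-Abelian coefficients for the Heisenberg parabolic subgroups and study the unit Taub-NUT instanton. Section \ref{sec_discuss} lists what remains open. Appendix \ref{app} evaluates the sums that arise for 1/2-BPS charges.

\section{Eisenstein series and instanton charges\label{sec_review}}

Let $G$ be the split simply connected group $E_n$, $n=6,7,8$, with maximal compact subgroup $K$. We use Bourbaki's labelling and set $\La_j=0$ for $j>n$. The invariant form $(\,,)$ is normalized so that roots have norm 2 and the Chevalley generators satisfy $(E_\gamma,E_{-\gamma})=1$. We use it to identify the Cartan subalgebra with its dual. The $K$-invariant Euclidean norm with $\|E_\gamma\|=1$ is denoted by $\|\cdot\|$. We write $\xi(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s)$ and
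\be
\sigma_s(N)=\sum_{\ell|N}\ell^s\ ,\qquad \varsigma_\nu(N)=N^{-\nu}\sigma_{2\nu}(N)=\varsigma_{-\nu}(N)\ .
\ee

For a weight $\mu$, let $y^\mu(g)$ be the value of $\mu$ on the torus part of the Iwasawa decomposition of $g\in G/K$. The same letter $M$ will denote a set of nodes and the standard Levi subgroup that it defines. The Eisenstein series of $M$ with seed $y^\mu$ is the analytic continuation of
\be
[\mu]_M(g)=\sum_{\delta\in P(\IZ)\backslash M(\IZ)}y^\mu(\delta g)\ ,
\ee
where $P\subset M$ is the standard parabolic subgroup whose Levi factor consists of the nodes orthogonal to $\mu$. Thus $\cE^G_{s\La_j}=[2s\La_j]_G$, which tends to 1 as $s\to0$. The $\nabla^4\cR^4$ coupling is \cite{GMRV,BP}
\be
\label{Phi}
\Phi\equiv\cE^{(D)}_{(1,0)}=\zeta(5)\,[5\La_1]_G=8\pi\,\xi(4)\,\xi(n+1)\,[(n+1)\La_n]_G\ ,
\ee
and we note that $\zeta(5)=8\pi\xi(2)\xi(5)$.

Fix a simple root $\alpha$. Its coefficient in a root, called the level, defines a grading $\fg=\bigoplus_j\fg_j$ and a maximal parabolic subgroup $LU$. The Abelian Fourier coefficient of charge $Q\in\fg_{-1}(\IZ)$ is
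\be
\label{defF}
F_Q(g)=\int_{U(\IZ)\backslash U}\de u'\,\Phi(u'g)\,e^{-2\pi\I(Q,\log u')}=e^{2\pi\I(Q,\log u)}\,\cF_Q(l)\ ,\qquad g\in u\,l\,K\ ,
\ee
with $u\in U$ and $l\in L$. It satisfies $F_{\Ad(\delta)Q}(\delta g)=F_Q(g)$ for $\delta\in L(\IZ)$, so one charge in each $L(\IZ)$ orbit suffices. We say that $Q$ has rank one (1/2-BPS) if it lies in the minimal nilpotent orbit $A_1$, and rank two (1/4-BPS) if it lies in the orbit $2A_1$. In both cases $(\ad\,Q)^3=0$.

We shall use four known results.

\paragraph{(i) Support.} The Abelian Fourier coefficients of $\Phi$ along any standard parabolic subgroup, maximal or not, vanish unless the charge is zero or has rank one or two. For the $\cR^4$ coupling $\cE_{(0,0)}^{(D)}$, rank two is excluded as well. This follows from the wave-front sets determined in \cite{GMV}, see \cite{MS,GGS,GGKPS1}.

\paragraph{(ii) Hidden invariance.} If $Q$ has rank two, then $F_Q(ug)=F_Q(g)$ for every unipotent $u\in L$ that fixes $Q$. This is Theorem B of \cite{GGKPS2}, applied to $\Phi$.

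\paragraph{(iii) Langlands' formula.} The constant term of $[t\La_i]_G$ along the standard parabolic subgroup with Levi factor $M$ is \cite[II.1.7]{MW}
\be
\label{Langlands}
\sum_\beta C_\beta\,[\mu_\beta]_M\ ,
\ee
where $\beta$ runs over the $M$-dominant weights in the Weyl orbit of $\La_i$. To find $\mu_\beta$ and $C_\beta$, start from $(\beta,\mu,C)=(\La_i,t\La_i,1)$. Whenever $(\beta,\alpha_j)>0$ one may apply the step
\be
\label{step}
\beta\to s_j\beta\ ,\qquad \mu\to\mu-(\lambda-1)\,\alpha_j\ ,\qquad C\to\frac{\xi(\lambda-1)}{\xi(\lambda)}\,C\ ,\qquad\text{where }\lambda=(\mu,\alpha_j)\ .
\ee
We record a sequence of steps as a word in the nodes $j$, read from left to right. The same rule applies when $G$ is replaced by a Levi subgroup. A Laurent coefficient of a combination of such series vanishes if its constant term along the Borel subgroup vanishes, because it has no other cuspidal component \cite{MW}.

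\paragraph{(iv) Two constant terms \cite{GMRV}.} For $n=7,8$, the constant term of $\Phi$ along $P_n$ is the sum of $\zeta(5)[5\La_1]_{E_{n-1}}$, a power of the radius times $\cE^{(D+1)}_{(0,0)}$, and a pure power. The constant term along $P_1$ consists of the tree-level, one-loop and two-loop amplitudes,
\be
\label{pert}
\zeta(5)\,y^{5\La_1}+8\pi\xi(4)\xi(n+1)\,[(n+1)\La_n]_{D_{n-1}}+8\pi\xi(2)\xi(4)\,[4\La_3-3\La_1]_{D_{n-1}}\ .
\ee

\section{Abelian Fourier coefficients for all maximal parabolic subgroups\label{sec_abel}}

We first bring the charge into a small Levi subgroup $M$. We then show that $F_Q$ only depends on the constant term of $\Phi$ along $M$, and identify the terms of \eqref{Langlands} that contribute.

\subsection{Normal form of BPS charges}

The complex orbits of $L$ on $\fg_{-1}$ are tabulated in \cite{MS}. We need representatives over $\IZ$, and derive them directly. Let $Q$ have rank one or two. By the graded Jacobson--Morozov theorem, $Q$ belongs to a rational $\mathfrak{sl}_2$ triple $(e,h,Q)$ with $e\in\fg_1$, $h\in\fg_0$ and $[h,Q]=-2Q$. After conjugation by $L(\IQ)$, we may assume that $h$ lies in the Cartan subalgebra and that $(h,\alpha_j)\leq0$ for all $\alpha_j\neq\alpha$. Then $Q$ lies in
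\be
V={\rm span}\{E_{-\gamma}:\ \gamma\text{ of level one},\ (\gamma,h)=2\}\ .
\ee

In rank one $h$ is a root, and in rank two it is a sum of two orthogonal roots, so $(h,h)=2$ or $4$. The element $\La_\alpha-h/2$ commutes with $Q$, so it is orthogonal to $h=[e,Q]$. The level of $h$ is therefore $(h,h)/2$. If $E_{-\gamma}\in V$, then $h-\gamma$ is zero in rank one and is a root of level one in rank two. Hence $h=\sum_jn_j\alpha_j$ with $n_j\geq0$, and
\be
(h,h)=\tfrac12(h,h)\,(h,\alpha)+\sum_{\alpha_j\neq\alpha}n_j\,(h,\alpha_j)\ .
\ee
The integer $(h,\alpha)$ is at most 2 by the Cauchy--Schwarz inequality, and no term of the last sum is positive. It follows that $(h,\alpha)=2$, and that $h$ is orthogonal to all the other simple roots in its support.

In rank one this gives $h=\alpha$ and $V=\IR E_{-\alpha}$. In this case we put $M=\{\alpha\}\cup M^\perp$, where $M^\perp$ is the set of nodes orthogonal to $\alpha$.

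In rank two let $M$ be the support of $h$, which is connected. Then $h/2$ is the fundamental weight of $M$ at the node $\alpha$, and it has norm one. The fundamental weights have norm $j(k+1-j)/(k+1)$ in $A_k$, norm $j$ or $k/4$ in $D_k$, and norm at least $4/3$ in $E_k$. Therefore $M$ is a subdiagram of type $D_{r+1}$, $r\geq2$, with $\alpha$ as its vector node. Here $D_3=A_3$, with $\alpha$ in the middle. A root of level one whose support leaves $M$ contains a node adjacent to $M$, and so has $(\gamma,h)<2$. Thus $V\cong\IR^{r,r}$ is the level $-1$ part of the Lie algebra of $M$. Table \ref{tab2} lists all the possibilities: there are 10, 12 and 14 for $n=6,7,8$.

In both cases $V$ is stable under the standard Borel subgroup $B_L$ of $L$. Since $L(\IQ)=L(\IZ)B_L(\IQ)$, the original charge is conjugate under $L(\IZ)$ to an integral vector of $V$. From now on we take $Q\in V$.

A rank-two charge is a non-null vector of the even self-dual lattice $\IZ^{r,r}\subset V$, since null vectors have rank one. Let $N=\frac12|Q^2|$, and set $N=0$ in rank one. We define
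\be
\label{XYS}
\cQ=\Ad(l^{-1})Q\ ,\qquad X=\|\cQ\|^2\ ,\qquad Y=N\,y^h\ ,\qquad S=\sqrt{X+2Y}\ .
\ee
The group $K\cap L$ rotates $\cQ$ to $x_1E_{-\alpha}\pm x_2E_{\alpha-h}$ with $x_i\geq0$, where the second term is absent in rank one. Then $X=x_1^2+x_2^2$, $Y=x_1x_2$ and $S=x_1+x_2$, so these quantities only depend on $\cQ$. The instanton action will be $2\pi S$.

\subsection{Reduction to a Levi subgroup}

Let $U'\subset L$ be generated by the positive roots of $L$ that are not roots of $M$. Subtracting such a root from a level-one root of $M$ never gives a root, so $U'$ fixes $Q$. We claim that $F_Q$ is left invariant under $U'$. In rank two this is (ii).

In rank one, write $Q=\ell E_{-\alpha}$. The roots of $U'$ have scalar product $-1$ with $\alpha$, so $U'$ is Abelian, and we may expand $F_Q$ in characters of $U'(\IZ)\backslash U'$. The mode of charge $Q'$ is a Fourier coefficient of $\Phi$ of charge $Q+Q'$, for the parabolic subgroup with Levi factor $M^\perp$. Using $[Q',E_\alpha]=0$ and $[\alpha,Q']=Q'$, we find that the level $-1$ component of $(\ad(Q+Q'))^3E_\alpha$ is $3\ell^2[E_{-\alpha},Q']$. This is non-zero when $Q'\neq0$, so the mode vanishes by (i). The claim follows.

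Averaging \eqref{defF} over $U'(\IZ)\backslash U'$, we conclude that \emph{$F_Q$ is the Fourier coefficient of charge $Q$, along $U\cap M$, of the constant term of $\Phi$ along $M$.}

\subsection{1/4-BPS instantons}

Let $M=D_{r+1}$. Suppose that $(\mu,\alpha)=\lambda$ and that $\mu$ is orthogonal to the other nodes of $M$. Then $[\mu]_M$ is a vector Eisenstein series, whose Fourier coefficients follow by unfolding a genus-one modular integral \cite[App.~A.1]{BP}. For a non-null charge, omitting the phase, the coefficient is
\be
\label{Dcoef}
\frac{2\,y^{\mu-\nu h}}{\xi(\lambda)\,\xi(\lambda-r+1)}\sum_{\ell|Q}\ell^{r-1}\varsigma_\nu\Bigl(\frac N{\ell^2}\Bigr)\,B_{\frac{r-1}2,\nu}(X,Y)\ ,\qquad\nu=\frac{\lambda-r}2\ ,
\ee
where
\be
B_{s,\nu}(X,Y)=\int_0^\infty\frac{\de x}{x^{1+s}}\,e^{-\pi x-\pi X/x}\,K_\nu(2\pi Y/x)\ .
\ee
Inserting the elementary expressions for $K_{1/2}$ and $K_{3/2}$ gives
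\be
\label{Bhalf}
B_{s,\frac12}=\frac{K_{s-\frac12}(2\pi S)}{Y^{\frac12}S^{s-\frac12}}\ ,\qquad B_{s,\frac32}=B_{s,\frac12}+\frac{B_{s-1,\frac12}}{2\pi Y}\ .
\ee

A spinor Eisenstein series of $M$, on the other hand, has no coefficient of non-null charge. Indeed it is a sum over rational maximal isotropic subspaces of $\IR^{r+1,r+1}$. The stabilizer of each of them in $U\cap M\cong\IR^{r,r}$ contains a maximal isotropic subspace, and only charges orthogonal to that subspace survive the unfolding. Such charges are null.

We shall only apply \eqref{Langlands} to series attached to minuscule weights. The restriction of an $M$-dominant $\beta$ to $M$ is then zero, a spinor weight or the vector weight. Only the last case contributes, and it occurs exactly when $(\beta,h)=2$. We compute the constant term along $M$ in stages, using (iv).

\begin{table}[t]
\centering
\small
\renewcommand{\arraystretch}{1.25}
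$\begin{array}{|c|c|c||c|c||c|c|}
\hline
\alpha&M\setminus\alpha&r&\text{word}&\mu&\nu&\kappa=\mu-\nu h\\
\hline
1&2,3,4,5&4&\emptyset&5\La_1&\frac12&4\La_1+\frac12\La_6\\
2&3,4,5&3&13456&2\La_2+\La_6&-\frac12&3\La_2-\frac12\La_1+\frac12\La_6\\
3&2,4,5&3&1&4\La_3-3\La_1&\frac12&3\La_3-2\La_1+\frac12\La_6\\
3&1,4&2&13425465&2\La_5&-1&2\La_3-\La_2+\La_5\\
4&2,5&2&13&3\La_4-2\La_3&\frac12&2\La_4-\La_3+\frac12\La_6\\
4&3,5&2&134562&\La_4+\La_6&-\frac12&2\La_4-\frac12\La_1-\La_2+\frac12\La_6\\
5&4,6&2&1342&2\La_5&0&2\La_5\\
\hline
6&5,7&2&134254&\La_4+\La_6&-\frac12&2\La_6+\frac12\La_4-\frac12\La_8\\
7&6,8&2&13425465&2\La_5&-1&2\La_7+\La_5\\
\hline
j&2,\dots,j\!-\!1&j\!-\!2&n\cdots(j\!+\!1)&(j\!+\!1)\La_j-j\La_{j+1}&\frac32&r\La_j-(r\!-\!1)\La_{j+1}+\frac32\La_1\\
\hline
\end{array}$
\caption{The types of 1/4-BPS charges and the data entering \eqref{rank2}. A row is absent if $M$ contains a node larger than $n$. In the first nine rows the word acts on $t\La_1$, and $\mu$ is shown at $t=5$. In the last row $4\leq j\leq n$, and the word acts on $(n+1)\La_n$.\label{tab2}}
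\end{table}

\begin{itemize}
\item In the first seven rows of Table \ref{tab2}, $M\subset E_6$. We take constant terms along $P_8$ and $P_7$ as needed. By (i) and (iv), only $\zeta(5)[5\La_1]_{E_6}$ contributes. As a weight of $E_6$, $h$ is Weyl conjugate to $\La_1+\La_6$, which has scalar product 2 with exactly one weight of the ${\bf 27}$. There is thus a single term, and the word in the table reaches it.

\item In the next two rows we use \eqref{pert} for $E_7$ and $E_8$ respectively, after descending to $E_7$ if necessary. In the standard basis of $D_6$ or $D_7$, $h$ has four entries $\pm1$. No vector weight satisfies $(\beta,h)=2$, while two, respectively four, spinor weights do. The two-loop amplitude is the term of $\zeta(5)[t\La_1]_G$ with word $1$, at $t=5$. The word in the table reaches one of these spinor weights. The others are obtained by appending $3$, respectively $3$, $34$ or $342$. This leaves $(\mu,\alpha)$ unchanged and multiplies $C_\beta$ by $\xi(t-5-i)/\xi(t-5)$, where $i$ is the number of appended letters. This factor vanishes at $t=5$.

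\item In the last row we use \eqref{pert} directly. Now $h$ has a single entry 2, so one vector weight and no spinor weight satisfies $(\beta,h)=2$.
\end{itemize}

It remains to apply \eqref{step}. Along the longest word $13425465$, the successive values of $\lambda$ are $t$, $t-1$, $t-2$, $t-3$, $t-3$, $t-4$, $t-4$, $t-5$, and one ends with
\be
\mu_\beta=(t-5)(\La_3+\La_7)+(7-t)\La_5\ ,\qquad C_\beta=\frac{\xi(t-5)\,\xi(t-6)}{\xi(t)\,\xi(t-3)}\ .
\ee
Along $134562$ the values are $t$, $t-1$, $t-2$, $t-3$, $t-4$, $t-3$. Every word in the first nine rows is an initial segment of one of these two. In each of these rows one reads off
\be
C_\beta=\frac{\xi(\lambda)\,\xi(\lambda-r+1)}{\xi(t)\,\xi(t-3)}\ ,\qquad\lambda=(\mu_\beta,\alpha)\ .
\ee
The numerator cancels the denominator of \eqref{Dcoef}, so the limit $t\to5$ is finite, with overall constant $2\zeta(5)/(\xi(5)\xi(2))=16\pi$. In the last row $\lambda=j+1$ and $C_\beta=\xi(j+1)/\xi(n+1)$, and the constant is again $16\pi$. We conclude that, for every maximal parabolic subgroup of $E_6$, $E_7$ and $E_8$ and every 1/4-BPS charge in normal form,
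\be
\label{rank2}
\boxed{\ \cF_Q=16\pi\,y^\kappa\sum_{\ell|Q}\ell^{r-1}\,\varsigma_\nu\Bigl(\frac N{\ell^2}\Bigr)\,B_{\frac{r-1}2,\nu}(X,Y)\ }
\ee
with $r$, $\nu$ and $\kappa$ given in Table \ref{tab2}.

\subsection{1/2-BPS instantons}

Let $Q=\ell E_{-\alpha}$ with $\ell>0$, so that $S=\ell y^\alpha$. We apply \eqref{Langlands} to the last expression in \eqref{Phi}, with $M=\{\alpha\}\cup M^\perp$. Each term is the product of an $SL(2)$ Eisenstein series and an Eisenstein series of $M^\perp$, and the first factor is constant if $(\beta,\alpha)=0$. The classical Fourier expansion for $SL(2)$ gives, for any node $\alpha$,
\be
\label{rank1gen}
\cF_Q=16\pi\,\xi(4)\lim_{t\to n+1}\sum_\beta\frac{\xi(t)\,C_\beta}{\xi(2\nu_\beta+1)}\,\varsigma_{\nu_\beta}(\ell)\,K_{\nu_\beta}(2\pi S)\,[\mu_\beta-\nu_\beta\alpha]_{M^\perp}\ .
\ee
Here $2\nu_\beta+1=(\mu_\beta,\alpha)$, and the sum runs over the $M$-dominant weights with $(\beta,\alpha)>0$ in the Weyl orbit of $\La_n$. We show in Appendix \ref{app} that exactly two terms survive for $\alpha=\alpha_1,\alpha_2,\alpha_n$. The result is
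\be
\label{rank1}
\cF_Q=16\pi\sum_{i=1,2}a_i\,\varsigma_{\nu_i}(\ell)\,K_{\nu_i}(2\pi S)\,[\kappa_i]_{M^\perp}\ ,
\ee
with the data of Table \ref{tab1}.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
$\begin{array}{|c||c|c|c||c|c|c|}
\hline
\alpha&a_1&\nu_1&\kappa_1&a_2&\nu_2&\kappa_2\\
\hline
1&\xi(4)&1&\La_1+4\La_2-\La_3&\xi(2)&2&\La_1+2\La_3\\
2&\xi(4)&\frac32&\La_2+4\La_3-\frac32\La_4&\xi(2)&\frac12&\La_2-\frac12\La_4+2\La_5\\
n&\xi(4)&\frac n2&\La_n+\frac n2\La_{n-1}&\xi(3)&\frac{n-6}2&\La_n+\frac{n-6}2\La_{n-1}+3\La_1\\
\hline
\end{array}$
\caption{The data entering the 1/2-BPS coefficients \eqref{rank1}.\label{tab1}}
\end{table}

\subsection{D-instantons, membranes and black holes}

At weak coupling $h=2\La_1-\La_6$, so $y^\kappa=y^{5\La_1}(N/Y)^{1/2}$. By \eqref{rank2} and \eqref{Bhalf}, a 1/4-BPS D-instanton in $D=5,4,3$ contributes
\be
\label{Dinst}
\cF_Q=16\pi\,y^{5\La_1}\sum_{\ell|Q}\ell^4\,\sigma_1\Bigl(\frac N{\ell^2}\Bigr)\,\frac{K_1(2\pi S)}{Y\,S}\ .
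\ee
The prefactor $y^{5\La_1}$ is the power of the string coupling that appears at tree level. In the M-theory limit, a 1/4-BPS membrane instanton contributes
\be
\label{M2inst}
\cF_Q=8\pi\,y^{3\La_2-\frac12\La_1+\frac12\La_6}\sum_{\ell|Q}\ell^3\,\sigma_1\Bigl(\frac N{\ell^2}\Bigr)\,\frac{e^{-2\pi S}}{\sqrt{NY}\,S}\ .
\ee
For $E_6$ the diagram automorphism exchanges $P_1$ and $P_6$, and \eqref{Dinst} agrees with the lattice sum of \cite[\S4.3]{BP} at $s=\frac52$.

In the decompactification limit we recover the expansion of \cite{BP}. We write it for $n=8$, where the radius is given by $R^2=y^{\La_8}$. In rank two $h=2\La_8-\La_1$, and
\be
\label{E8rank2}
\cF_Q=16\pi R^{18}\sum_{\ell|Q}\ell^8\sigma_3\Bigl(\frac N{\ell^2}\Bigr)\left[\frac{K_2(2\pi S)}{Y^2S^2}+\frac{K_1(2\pi S)}{2\pi Y^3S}\right]\ .
\ee
In rank one, the projections of $\kappa_1$ and $\kappa_2$ orthogonal to $E_6$ are $9\La_8-4\alpha_8$ and $7\La_8-3\alpha_8$. With $\ell=\gcd Q$ we get
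\be
\label{E8rank1}
\cF_Q=16\pi\left[\xi(4)R^{18}\sigma_8(\ell)\frac{K_4(2\pi S)}{S^4}+\xi(3)R^{14}\ell^2\sigma_2(\ell)\,\cE^{E_6}_{\frac32\La_1}(g_Q)\frac{K_1(2\pi S)}{S^3}\right]\ .
\ee
Here $g_Q$ is the $E_6$ component of $\delta'g$, for any $\delta'\in E_7(\IZ)$ that brings $Q$ to normal form.

\section{Non-Abelian Fourier coefficients\label{sec_nonabel}}

Let $\theta$ be the highest root, and let $\alpha$ be the simple root that is not orthogonal to it. Then $U$ is a Heisenberg group with center $\exp(\IR E_\theta)$, and
\be
\label{full}
\Phi=F_0+\sum_{Q\neq0}F_Q+\sum_{k\neq0}\Phi_k\ ,\qquad\Phi_k(g)=\int_0^1\de x\,\Phi(e^{xE_\theta}g)\,e^{-2\pi\I kx}\ .
\ee
For $E_8$ the integer $k$ is the NUT charge, and the constant term is \cite{GMRV}
\be
\label{const}
F_0=R^{10}\,\cE^{(4)}_{(1,0)}+2\xi(3)R^{12}\,\cE^{(4)}_{(0,0)}+8\pi\xi(4)\xi(9)R^{18}\ .
\ee
Only the $\Phi_k$ remain to be computed.

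\subsection{Taub-NUT instantons for $E_8$}

We view the three-dimensional theory as a five-dimensional theory on a two-torus. The modular group of this torus is the $SL(2,\IZ)$ attached to $\alpha=\alpha_8$. The Lie algebra of the unipotent radical of $P_7$ is
\be
(\IR^2\otimes J)\oplus J^*\oplus\IR^2\ ,
\ee
where $J$ is the 27-dimensional split Jordan algebra (see e.g.\ \cite{Pollack}). Let $u_0$ and $u_1=E_\alpha\cdot u_0$ be a basis of the doublet. With suitable signs for the root vectors, the brackets are
\be
\label{brackets}
[u_0\otimes x,u_1\otimes x']=2\,x\times x'\ ,\qquad[u_i\otimes x,\omega]=\langle x,\omega\rangle\,u_i\qquad(x,x'\in J,\ \omega\in J^*)\ .
\ee
The form $\langle x,x'\times x''\rangle$ is totally symmetric. We write $x^\#=x\times x$, so that $\langle x,x^\#\rangle=3\det x$. In the last summand $u_1=E_\theta$. The Chevalley lattice induces dual lattices $J_\IZ$ and $J^*_\IZ$.

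We parametrize $G/K$ by
\be
\label{coords}
g=\exp\bigl(u_0\otimes z+u_1\otimes z'+\omega+\psi\,u_0+\psi'u_1\bigr)\,e^{\tau_1E_\alpha}\,\mathsf a\,v\ ,\qquad v\in E_6\ .
\ee
The torus element $\mathsf a$ commutes with $E_6$, and acts by $\tau_2$ on $E_\alpha$ and by $\varrho$ on $u_0\otimes J$. Then $R^2=\tau_2^2\varrho^3$, the four-dimensional moduli are $(\varrho,z,v)$, and $\psi'$ is the NUT potential. We write $|x|=\|v^{-1}\cdot x\|$ and $\tau=\tau_1+\I\tau_2$. An element $\delta=\bigl(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\bigr)\in SL(2,\IZ)$ fixes $\omega$ and $v$, acts linearly on the columns $(z',z)$ and $(\psi',\psi)$, and sends
\be
\label{SL2}
\tau\to\frac{a\tau+b}{c\tau+d}\ ,\qquad\varrho\to|c\tau+d|\,\varrho\ ,\qquad R^2\to\frac{R^2}{|c\tau+d|}\ .
\ee
An Abelian charge is written $Q=(q_0,q,p,m)\in\IZ\oplus J^*_\IZ\oplus J_\IZ\oplus\IZ$. Its entries are dual to $E_\alpha$, $u_1\otimes J$, $J^*$ and $u_0$.

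\paragraph{Poincar\'e sum.} Expand $\Phi$ in characters $e^{2\pi\I(k\psi'+p^0\psi+\langle p,\omega\rangle)}$ of the Abelian group $\exp(J^*\oplus\IR^2)$, and call the modes $\Phi_{k,p^0,p}$. The pair $(k,p^0)$ is an $SL(2,\IZ)$ doublet. For $k\neq0$, let $m=\gcd(k,p^0)>0$ and choose $\delta$ with
\be
(k,p^0)=m\,(c,d)\ .
\ee
The invariance of $\Phi$ gives $\Phi_{k,p^0,p}(g)=\Phi_{0,m,p}(\delta g)$. The mode $\Phi_{0,m,p}$ is invariant under the center of $U$, so it is a sum of Abelian coefficients. Therefore
\be
\label{Poincare}
\Phi_k(g)=\sum_{p^0,\,p}\ \sum_{q_0,\,q}F_{(q_0,q,p,m)}(\delta g)\ .
\ee
Both sums converge, being Fourier series of smooth functions. We now determine the allowed charges, the action and the phase in each term.

\paragraph{Charges.} By \eqref{brackets}, conjugation by $Z=u_0\otimes z$ acts as
\be
\label{flow}
\Ad(e^{-Z})Q=\bigl(q_0-\langle z,q\rangle-\langle p,z^\#\rangle-m\det z,\ q+2z\times p+mz^\#,\ p+mz,\ m\bigr)\ .
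\ee
The choice $z=-p/m$ removes the third entry. A charge has rank at most two when the gradient of the quartic invariant vanishes \cite{Krut,BP}. For a charge $(q_0,q,0,m)$ with $m\neq0$, this means $q_0=0$ and $q^\#=0$. Hence the charges in \eqref{Poincare} are labelled by $\hat q=mq-p^\#\in J^*_\IZ$, subject to
\be
\label{charges}
\hat q^\#=0\ ,\qquad q=\frac{\hat q+p^\#}m\in J^*_\IZ\ ,\qquad q_0=-\frac{\det p+\langle p,\hat q\rangle}{m^2}\in\IZ\ .
\ee
The charge has rank one if $\hat q=0$, and rank two otherwise. Define the quadratic covariant $Q\times Q=\frac12[Q,[Q,E_\theta]]$. On a rank-two charge in normal form it equals $\pm NE_{\theta-h}$. In any frame we therefore have
\be
N=\gcd(Q\times Q)\ ,\qquad Y=\|\cQ\times\cQ\|\ .
\ee

\paragraph{Action.} Introduce
\be
\eta=p^0z+kz'\ ,\qquad\tilde p=p+\eta\ ,\qquad\tilde p^0=p^0+k\tau_1\ ,\qquad T=|k\tau+p^0|\ .
\ee
The Levi component of \eqref{coords} is $l=e^Z\mathsf a\,v$, and $\mathsf a$ rescales the four entries of \eqref{flow} by $\tau_2$, $\tau_2\varrho$, $\tau_2\varrho^2$ and $\tau_2\varrho^3$. At the point $\delta g$ we must replace $z$ by $\eta/m$ and use \eqref{SL2} with $|c\tau+d|=T/m$. All factors of $m$ cancel, and we find
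\be
\Ad(v)\,\cQ=\tau_2\Bigl(-\frac{\det\tilde p+\langle\tilde p,\hat q\rangle}{T^2},\ \varrho\,\frac{\hat q+\tilde p^\#}T,\ \varrho^2\tilde p,\ \varrho^3T\Bigr)\ .
\ee
This is the image of $\tau_2(0,\varrho\hat q/T,0,\varrho^3T)$ under \eqref{flow} with parameter $\tilde p/(\varrho T)$. The quadratic covariant of the latter vector is $\pm R^2\varrho\,\hat q$, where $\hat q$ is viewed as an element of the subspace of $\mathfrak e_7$ dual to $u_0\otimes J$. Viewing $\tilde p$ as $u_0\otimes\tilde p\in\mathfrak e_7$, we obtain
\be
\label{action}
\begin{split}
X&=R^2\left[\varrho^3T^2+\varrho\,|\tilde p|^2+\frac{|\hat q+\tilde p^\#|^2}{\varrho\,T^2}+\frac{(\det\tilde p+\langle\tilde p,\hat q\rangle)^2}{\varrho^3T^4}\right]\ ,\\
Y&=R^2\left[\varrho^2|\hat q|^2+\frac{|[\tilde p,\hat q]|^2}{T^2}+\frac{|[\tilde p,[\tilde p,\hat q]]|^2}{4\varrho^2T^4}\right]^{1/2}\ ,\qquad S=\sqrt{X+2Y}\ .
\end{split}
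\ee

\paragraph{Phase.} We first compute the phase of $F_Q(g)$. Write $g=u\,l$, and denote the exponent in \eqref{coords} by $Z+Z'$. The group $U$ is Abelian modulo its center, so that modulo $E_\theta$
\be
\log u=\frac{e^{\ad Z}-1}{\ad Z}\,Z'+\tau_1\,e^{\ad Z}E_\alpha\ .
\ee
The first term equals $u_1\otimes z'+(\omega+z\times z')+(\psi+\frac12\langle z,\omega\rangle+\frac13\langle z',z^\#\rangle)u_0$. We define
\be
\Xi(x)=\hat q+p^\#+p\times x+\tfrac13x^\#\ ,\qquad\Pi(x)=\det(p+x)+\langle p+x,\hat q\rangle\ .
\ee
Expanding the determinant and using \eqref{charges} gives
\be
\label{PiXi}
\Pi(x)=\langle x,\Xi(x)\rangle-m^2q_0\ ,
\ee
and the phase of $F_Q(g)$ becomes
\be
(Q,\log u)=-\frac{\tau_1}{m^2}\,\Pi(mz)+\frac1m\langle z',\Xi(mz)\rangle+\langle p+\tfrac12mz,\omega\rangle+m\psi\ .
\ee
To evaluate it at $\delta g$, we substitute
\be
mz\to\eta\ ,\qquad z'\to\frac{a\,\eta}{c\,m}-\frac zc\ ,\qquad\tau_1\to\frac ac-\frac{m^2\tilde p^0}{kT^2}\ ,\qquad m\psi\to k\psi'+p^0\psi\ .
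\ee
By \eqref{PiXi}, the terms proportional to $a/c$ add up to $aq_0/c$. The phase is thus
\be
\label{phase}
\begin{split}
\Theta={}&\frac{a\,q_0}c+k\psi'+p^0\psi+\langle p+\tfrac12\eta,\omega\rangle-\frac1k\bigl\langle z,\ \hat q+p^\#+p\times\eta+\tfrac13\eta^\#\bigr\rangle\\
&+\frac{\tilde p^0\,\bigl(\det\tilde p+\langle\tilde p,\hat q\rangle\bigr)}{k\,T^2}\ .
\end{split}
\ee
Since $a$ is the inverse of $d$ modulo $c$, $\Theta$ is well defined modulo integers.

\paragraph{Result.} Inserting \eqref{E8rank2} and \eqref{E8rank1} into \eqref{Poincare}, we conclude that for every $k\neq0$
\be
\label{main}
\boxed{\begin{aligned}
\Phi_k={}&16\pi\sum_{p^0,\,p,\,\hat q\neq0}\Bigl(\frac{mR^2}T\Bigr)^9\sum_{\ell|Q}\ell^8\sigma_3\Bigl(\frac N{\ell^2}\Bigr)\left[\frac{K_2(2\pi S)}{Y^2S^2}+\frac{K_1(2\pi S)}{2\pi Y^3S}\right]e^{2\pi\I\Theta}\\
&+16\pi\xi(4)\sum_{p^0,\,p,\,\hat q=0}\Bigl(\frac{mR^2}T\Bigr)^9\sigma_8(\ell)\,\frac{K_4(2\pi S)}{S^4}\,e^{2\pi\I\Theta}\\
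&+16\pi\xi(3)\sum_{p^0,\,p,\,\hat q=0}\Bigl(\frac{mR^2}T\Bigr)^7\ell^2\sigma_2(\ell)\,\cE^{E_6}_{\frac32\La_1}\bigl((\delta g)_Q\bigr)\,\frac{K_1(2\pi S)}{S^3}\,e^{2\pi\I\Theta}\ .
\end{aligned}}
\ee
The sums run over $p^0\in\IZ$, $p\in J_\IZ$ and $\hat q\in J^*_\IZ$ subject to \eqref{charges}. In each term $m=\gcd(k,p^0)$ and $Q=(q_0,q,p,m)$, and in the last two lines $\ell=\gcd Q$. The functions $S$, $Y$ and $\Theta$ are given by \eqref{action} and \eqref{phase}. Together with \eqref{const}, \eqref{E8rank2} and \eqref{E8rank1}, this is the complete Fourier expansion \eqref{full} of the next-to-minimal theta series of $E_8$.

The charges $(k,p^0,p)$ provide 29 summation variables, and the cone $\hat q^\#=0$ provides 17 more. The total, 46, is the Gelfand--Kirillov dimension of the next-to-minimal representation. For $\hat q=0$, the action and the cubic phase have the form known from the minimal representation \cite{KPW}.

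\subsection{Five-brane instantons for $E_7$ and $E_6$}

The derivation of \eqref{Poincare}--\eqref{phase} only used the brackets \eqref{brackets} and the support property (i). It applies without change to $E_7$ with $\alpha=\alpha_1$, and to $E_6$ with $\alpha=\alpha_2$. The role of $P_7$ is then played by $P_3$ and $P_4$, and $J$ is the split cubic Jordan algebra of dimension 15 and 9. In all three cases
\be
\label{Heis}
\Phi_k(g)=\sum_{p^0,\,p,\,\hat q}\cF_Q(l_\delta)\,e^{2\pi\I\Theta}\ ,
\ee
where $l_\delta$ is the Levi component of $\delta g$, and $R^2=y^\theta$ in \eqref{action}.

For $E_7$, $R$ is the inverse of the four-dimensional string coupling, and $k$ and $p^0$ are the NS5-brane and D5-brane charges. The function $\cF_Q$ is given by \eqref{rank1} and \eqref{Dinst}. For example, a 1/4-BPS NS5-brane instanton contributes
\be
16\pi\Bigl(\frac{mR^2}T\Bigr)^5\sum_{\ell|Q}\ell^4\sigma_1\Bigl(\frac N{\ell^2}\Bigr)\frac{K_1(2\pi S)}{Y\,S}\,e^{2\pi\I\Theta}\ .
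\ee
For $E_6$, $k$ is the M5-brane charge, and $\cF_Q$ is given by \eqref{rank1} and \eqref{M2inst}. With the constant terms of \cite{GMRV}, this completes the weak coupling expansion in $D=4$ and the M-theory expansion in $D=5$.

\subsection{Unit NUT charge and the $\cR^4$ coupling}

We return to $E_8$, set $k=1$, and let $R\to\infty$ with all coordinates in \eqref{coords} fixed except $\tau_2=R\varrho^{-3/2}$. Now $m=1$ and we may take $a=0$. The integrality conditions in \eqref{charges} are automatic. The charge $Q$ is conjugate under $E_7(\IZ)$ to $(0,\hat q,0,1)$, so it is primitive and $N=\gcd\hat q$. Put
\be
H=\varrho^3(\tilde p^0)^2+\varrho\,|\tilde p|^2\ ,\qquad x=\varrho\,|\hat q|\ .
\ee
For fixed charges, \eqref{action} gives
\be
T\sim R\varrho^{-3/2}\ ,\qquad Y=R^2x+O(1)\ ,\qquad S=R^2+\tfrac12H+x+O(R^{-2})\ ,
\ee
and the last term of \eqref{phase} tends to zero.

For $\hat q=0$ we can take $\delta'=w_0\,e^{u_0\otimes p}$, where $w_0$ represents the longest Weyl element of $E_7$. Then $(\delta g)_Q$ is the $E_6$ component of $w_0\,e^{u_0\otimes\tilde p/(\varrho T)}\,v$. Since $w_0$ exchanges $J$ and $J^*$, the Eisenstein series in \eqref{main} tends to $\cE^{E_6}_{\frac32\La_6}(v)$. Using $K_\nu(2\pi S)\sim e^{-2\pi S}/(2R)$, we see that all powers of $R$ cancel. After multiplication by $e^{2\pi R^2}$, and omitting the phases, the three summands of \eqref{main} tend to $2\varrho^{15/2}e^{-\pi H}$ times
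\be
\label{three}
8\pi\varrho^6\,\sigma_3(\gcd\hat q)\,\frac{K_{3/2}(2\pi x)}{x^{3/2}}\ ,\qquad4\pi\xi(4)\,\varrho^6\ ,\qquad4\pi\xi(3)\,\varrho^3\,\cE^{E_6}_{\frac32\La_6}(v)\ .
\ee

The limit may be taken term by term. Indeed \eqref{action} implies $Y\geq R^2x$ and $S^2\geq R^4+R^2(H+2x)$, and also $T\geq R\varrho^{-3/2}$. For $R\geq1$ it follows that
\be
S-R^2\geq\sqrt{1+H+2x}-1\ .
\ee
The divisor sums grow polynomially in $\hat q$. The Eisenstein series has moderate growth, so it is bounded by a polynomial in $\tilde p$. Each term of $e^{2\pi R^2}\Phi_1$ is therefore bounded, uniformly in $R$, by a polynomial in the charges times $e^{-2\pi\sqrt{1+H+2x}}$, which is summable.

The three terms \eqref{three} are those of the known expansion of the $E_7$ minimal theta series \cite{KP,FKP,BP},\footnote{We take the coefficient $8\pi$ from the general formula of \cite[\S4.2]{BP} at $s=2$. The corresponding display in Section 3 of that paper has $4\pi$.}
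\be
\cE^{(4)}_{(0,0)}=4\pi\xi(4)\varrho^6+4\pi\xi(3)\varrho^3\,\cE^{E_6}_{\frac32\La_6}(v)+8\pi\varrho^6\sum_{\hat q\neq0,\ \hat q^\#=0}\sigma_3(\gcd\hat q)\,\frac{K_{3/2}(2\pi x)}{x^{3/2}}\,e^{-2\pi\I\langle z,\hat q\rangle}\ .
\ee
The limit of the phase \eqref{phase} depends on $\hat q$ only through $-\langle z,\hat q\rangle$. The sum thus factorizes, and we obtain
\be
\label{factor}
\boxed{\ \lim_{R\to\infty}e^{2\pi R^2}\,\Phi_1=2\,\vartheta\ \cE^{(4)}_{(0,0)}(\varrho,z,v)\ }
\ee
where $\vartheta$ is the Siegel theta series in 28 variables
\be
\vartheta=\varrho^{\frac{15}2}\sum_{p^0\in\IZ,\ p\in J_\IZ}e^{-\pi H+2\pi\I\left(\psi'+p^0\psi+\langle p+\frac12\eta,\,\omega\rangle-\langle z,\ p^\#+p\times\eta+\frac13\eta^\#\rangle\right)}\ .
\ee
The factorization also tests the computation, since it requires the three lines of \eqref{main} to have exactly the relative normalizations found above.

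\section{Discussion\label{sec_discuss}}

We have completed the large radius expansion of the $\nabla^4\cR^4$ coupling in three dimensions, and obtained its Abelian Fourier coefficients along all maximal parabolic subgroups in $D=3,4,5$. The 1/4-BPS measure depends on the limit. For a primitive charge it is $\sigma_3(N)$ for black holes, as found in \cite{BP}, and $\sigma_1(N)$ for D-instantons and membranes. The functions $\sigma_0$ and $\sigma_2$ occur at intermediate nodes.

Two computations are not carried out here. For $\alpha\neq\alpha_1,\alpha_2,\alpha_n$, we have left the 1/2-BPS coefficients in the form \eqref{rank1gen}, where poles may cancel between terms. We have also not computed the non-Abelian coefficients when the unipotent radical is not a Heisenberg group. The most interesting such case is the weak coupling limit in $D=3$, where the center is 14-dimensional.

The appearance of the minimal theta series of $E_7$ in \eqref{factor} is in line with the notion of rank for unitary representations \cite{Salmasian}. It also suggests a physical picture, which we have not derived. The factor $\vartheta$ would be the partition function of the 28 Maxwell fields on Taub-NUT space, and one insertion of the four-dimensional $\cR^4$ vertex would supply the other factor. A semi-classical computation of \eqref{factor}, including its coefficient, would be a sharp test of U-duality.

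\appendix

\section{Langlands coefficients for 1/2-BPS charges\label{app}}

We evaluate \eqref{rank1gen} for $\alpha=\alpha_1,\alpha_2,\alpha_n$. Put $t=n+1+\eps$ and $\xi_j=\xi(j+\eps)$, and let $*$ denote the word $n\,(n-1)\cdots4$. The rule \eqref{step}, applied to $t\La_n$, gives
\be
\label{chain}
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|l|l}
\text{word}&\beta&\mu_\beta&\xi(t)\,C_\beta\\
\hline
\emptyset&\La_n&t\La_n&\xi_{n+1}\\
*&\La_2+\La_3-\La_4&(4+\eps)(\La_2+\La_3)-(3+\eps)\La_4&\xi_4\\
{*}\,3&\La_1+\La_2-\La_3&(3+\eps)\La_1+(4+\eps)\La_2-(2+\eps)\La_3&\xi_3\\
{*}\,3245&\La_1-\La_5+\La_6&(3+\eps)\La_1-\eps\La_5+(1+\eps)\La_6&\xi_3\xi_1/\xi_4\\
{*}\,3245134&\La_2-\La_4+\La_6&\eps\La_2+(1-\eps)\La_4+(1+\eps)\La_6&\xi_1\xi_0/\xi_4\\
{*}\,324513426543&\La_1-\La_3+\La_7&(\eps-3)\La_1+(4-\eps)\La_3+\eps\La_7&\xi_{-1}\xi_{-3}/\xi_4
\end{array}
\ee
Continuing the fourth word with $6\cdots(n-1)$ leads to $\beta=\La_1-\La_{n-1}+\La_n$, with
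\be
\label{lastnode}
\mu_\beta=(3+\eps)\La_1+(n-6-\eps)\La_{n-1}+(7-n+\eps)\La_n\ ,\qquad\xi(t)\,C_\beta=\xi_3\,\xi_{7-n}/\xi_4\ .
\ee

\subsection{The surviving terms}

For $\alpha_n$, the first line of \eqref{chain} and \eqref{lastnode} give the two entries of Table \ref{tab1}. For $\alpha_1$, they come from the third and sixth lines. For $\alpha_2$, the second line gives the first entry. The fifth line gives the second entry, once we use
\be
\label{SLid}
\lim_{\eps\to0}\xi_1\,\bigl[(1-\eps)\La_4+(1+\eps)\La_6\bigr]_{M^\perp}=\xi(2)\,[2\La_5]_{M^\perp}\ .
\ee

To prove \eqref{SLid}, we compare Borel constant terms for the group $SL(n-3)$ with nodes $5,\dots,n$. On the left, the terms are labelled by the weights $e_i+e_j$, $i<j$. Their coefficients are $\xi_{3-j}\,\xi_{1-i}/\xi_0$. On the right, we deform the series to $\xi_2\,[(2+\eps)\La_5]_{M^\perp}$. Its terms are labelled by the weights $e_j$, with coefficients $\xi_{3-j}$. For $j\geq2$, the terms $e_1+e_j$ and $e_j$ agree up to a common factor $1+O(\eps)$, and their sums over $j$ are finite. The term $e_2+e_3$ has the same limit as the term $e_1$, because $\xi(-1)=\xi(2)$. All the other terms vanish, owing to the pole of $\xi_0$.

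\subsection{The vanishing terms}

For $n=6,7,8$, the Weyl orbit of $\La_n$ contains 6, 12 and 56 weights with $(\beta,\alpha)=1$. For $n=8$ it also contains $\beta=\alpha$. The two terms found above account for orbits of the Weyl group of $M^\perp$ of the following sizes:
\be
\begin{array}{c|ccc}
&\ \alpha_1\ &\ \alpha_2\ &\ \alpha_n\ \\
\hline
n=6&5+1&3+3&1+5\\
n=7&6+6&3+6&1+10\\
n=8&7+21&3+10&1+27
\end{array}
\ee
Nothing is left for $n=6$. For $n=7,8$ we show that $C_\beta=O(\eps)$ for every remaining weight, dominant or not. Since $1/\xi$ is finite at the integers, the Borel constant terms of the remaining summands of \eqref{rank1gen} then tend to zero. By (iii), so do the summands themselves.

Let $w$ be the shortest Weyl element with $w\La_n=\beta$. It maps $\alpha_1,\dots,\alpha_{n-1}$ to positive roots. Let $I_\beta$ be the set of positive roots that $w$ makes negative. The rule \eqref{step} is equivalent to
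\be
C_\beta=\prod_{\gamma\in I_\beta}\frac{\xi(x_\gamma)}{\xi(x_\gamma+1)}\ ,\qquad x_\gamma=t\,(\gamma,\La_n)-{\rm ht}\,\gamma\ .
\ee
At $\eps=0$, a root with $(\gamma,\La_n)=1$ gives a simple pole if it has height $n$, and a simple zero if it has height $n+2$. All other factors are finite. For $n=7,8$ there are two roots of the first kind and three of the second. It is therefore enough to show that $I_\beta$ contains the three roots of height $n+2$.

For $n=8$, the coefficients of these three roots on the simple roots are $11221111$, $11122111$ and $01122211$, while $\theta=23465432$. For each of them, $\theta-2\gamma$ is a sum of nine simple roots different from $\alpha_8$. Applying $w$, and using $\La_8=\theta$, gives ${\rm ht}\,\beta-2\,{\rm ht}(w\gamma)\geq9$. Thus $\gamma\in I_\beta$ whenever ${\rm ht}\,\beta\leq10$. Exactly 28 of the 56 roots with $(\beta,\alpha)=1$ are positive, since they come in pairs with sum $\alpha$. For $\alpha_1$ and $\alpha_8$ these are the 28 already counted. For $\alpha_2$, the other 15 form the orbit of the $M$-dominant root $11111111$, and have height at most 8. The negative roots and $\alpha$ itself also satisfy the bound, so all remaining terms vanish.

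For $n=7$, weights remain only for $\alpha_2$ and $\alpha_7$. They are the weights $-s_\alpha\beta'$, with $\beta'$ in the first orbit. Here $|I_{\beta'}|\leq6$, so the set $I_{-s_\alpha\beta'}$ omits at most seven of the 27 roots with $(\gamma,\La_7)=1$. If it omitted one of height 9, it would omit a chain of nine roots leading up to the highest root, which has height 17. It therefore contains all three roots of height 9. This completes the derivation of \eqref{rank1}.

\begin{thebibliography}{99}
\bibitem{GG} M.~B.~Green and M.~Gutperle, \emph{Effects of D-instantons}, hep-th/9701093.
\bibitem{OP} N.~A.~Obers and B.~Pioline, \emph{Eisenstein series and string thresholds}, hep-th/9903113.
\bibitem{GRV} M.~B.~Green, J.~G.~Russo and P.~Vanhove, \emph{Automorphic properties of low energy string amplitudes in various dimensions}, arXiv:1001.2535.
\bibitem{P10} B.~Pioline, \emph{$R^4$ couplings and automorphic unipotent representations}, arXiv:1001.3647.
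\bibitem{GMRV} M.~B.~Green, S.~D.~Miller, J.~G.~Russo and P.~Vanhove, \emph{Eisenstein series for higher-rank groups and string theory amplitudes}, arXiv:1004.0163.
\bibitem{BV} G.~Bossard and V.~Verschinin, \emph{Minimal unitary representations from supersymmetry}, arXiv:1406.5527.
\bibitem{GMV} M.~B.~Green, S.~D.~Miller and P.~Vanhove, \emph{Small representations, string instantons, and Fourier modes of Eisenstein series}, with an appendix by D.~Ciubotaru and P.~Trapa, arXiv:1111.2983.
\bibitem{MS} S.~D.~Miller and S.~Sahi, \emph{Fourier coefficients of automorphic forms, character variety orbits, and small representations}, arXiv:1202.0210.
\bibitem{BP} G.~Bossard and B.~Pioline, \emph{Exact $\nabla^4\cR^4$ couplings and helicity supertraces}, arXiv:1610.06693.
\bibitem{GGKPS1} D.~Gourevitch, H.~P.~A.~Gustafsson, A.~Kleinschmidt, D.~Persson and S.~Sahi, \emph{Fourier coefficients of minimal and next-to-minimal automorphic representations of simply-laced groups}, arXiv:1908.08296.
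\bibitem{GGKPS2} D.~Gourevitch, H.~P.~A.~Gustafsson, A.~Kleinschmidt, D.~Persson and S.~Sahi, \emph{Eulerianity of Fourier coefficients of automorphic forms}, arXiv:2004.14244.
\bibitem{BKP} G.~Bossard, A.~Kleinschmidt and B.~Pioline, \emph{1/8-BPS couplings and exceptional automorphic functions}, arXiv:2001.05562.
\bibitem{PP} B.~Pioline and D.~Persson, \emph{The automorphic NS5-brane}, arXiv:0902.3274.
\bibitem{APP} S.~Alexandrov, D.~Persson and B.~Pioline, \emph{Fivebrane instantons, topological wave functions and hypermultiplet moduli spaces}, arXiv:1010.5792.
\bibitem{KPW} D.~Kazhdan, B.~Pioline and A.~Waldron, \emph{Minimal representations, spherical vectors, and exceptional theta series}, hep-th/0107222.
\bibitem{KP} D.~Kazhdan and A.~Polishchuk, \emph{Minimal representations: spherical vectors and automorphic functionals}, math/0209315.
\bibitem{GGS} R.~Gomez, D.~Gourevitch and S.~Sahi, \emph{Generalized and degenerate Whittaker models}, Compos.\ Math.\ {\bf 153} (2017) 223.
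\bibitem{MW} C.~M{\oe}glin and J.-L.~Waldspurger, \emph{Spectral decomposition and Eisenstein series}, Cambridge University Press, 1995.
\bibitem{Pollack} A.~Pollack, \emph{The Fourier expansion of modular forms on quaternionic exceptional groups}, arXiv:1804.06975.
\bibitem{Krut} S.~Krutelevich, \emph{Jordan algebras, exceptional groups, and Bhargava composition}, J.\ Algebra {\bf 314} (2007) 924.
\bibitem{FKP} P.~Fleig, A.~Kleinschmidt and D.~Persson, \emph{Fourier expansions of Kac-Moody Eisenstein series and degenerate Whittaker vectors}, arXiv:1312.3643.
\bibitem{Salmasian} H.~Salmasian, \emph{A notion of rank for unitary representations of reductive groups based on Kirillov's orbit method}, Duke Math.\ J.\ {\bf 136} (2007) 1.
\end{thebibliography}

\end{document}
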